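# A short proof of the homotopy invariance of higher signatures for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract :** We give a new proof of the theorem of Leichtnam, Lott and Piazza that the higher signatures of a compact oriented manifold-with-boundary are oriented-homotopy invariants. The proof works with invertible operators on closed manifolds. It uses no index class and no index theorem for manifolds-with-boundary.

## 0. Introduction

Novikov conjectured that the higher signatures of a closed oriented manifold depend only on its oriented homotopy type. Lott defined higher signatures for manifolds-with-boundary in [L2], [L4], and Leichtnam, Lott and Piazza proved their homotopy invariance in [LLP, Theorem 0.1]. In this paper we give a simpler proof of that theorem, under the same hypotheses.

We first recall the statement. Let $\Gamma$ be a finitely-generated group, $M$ a compact oriented manifold-with-boundary, and $\nu:M\to B\Gamma$ a continuous map. The higher signature of $(M,\nu)$ is
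$$\sigma_M=\int_M L(TM)\wedge\omega\;-\;\widetilde\eta_{\partial M}\;\in\;\overline{\rm H}_*(\mathcal B).\tag{0.1}$$
Here

1. $\mathcal B\supset\mathbb C\Gamma$ is a Fréchet locally $m$-convex $*$-subalgebra of $\Lambda=C^*_r(\Gamma)$, closed under the holomorphic functional calculus,
2. $\overline{\rm H}_*(\mathcal B)$ is the homology of the complex $(\overline\Omega_*(\mathcal B),\mathbf d)$ of noncommutative forms,
3. $L(TM)$ is the $L$-form and $\omega$ is the biform of [L1, Section V], both built from data which are products near $\partial M$, and
4. $\widetilde\eta_{\partial M}$ is the higher eta invariant, recalled in Section 2.

Let $\mathcal V$ and $\mathcal V^\infty$ denote the flat bundles with fibers $\Lambda$ and $\mathcal B$ associated to a map to $B\Gamma$. The higher eta invariant of a closed oriented manifold $F$, of dimension $2m-1$ or $2m$, is defined under the following condition.

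**Assumption 1 :**
a. The reduced and unreduced cohomology of $(F;\mathcal V)$ agree in degree $m$. That is, $d\Omega^{m-1}(F;\mathcal V)$ is closed in $\Omega^m(F;\mathcal V)$.
b. If $\dim F=2m$, the cohomology in degree $m$ has a stable Lagrangian subspace $L$. We fix one.

**Theorem 0.1.** *If $\partial M$ satisfies Assumption 1, then $\sigma_M$ depends only on the oriented homotopy type of $(M,\nu)$.*

Explicitly, let $h:(M_2,\partial M_2)\to(M_1,\partial M_1)$ be an orientation-preserving homotopy equivalence of pairs with $\nu_2\simeq\nu_1\circ h$. In odd dimensions, suppose that $(\partial h)^*$, extended by the identity on the stabilizing summand, carries $L_1$ to $L_2$. The assertion is that $\sigma_{M_1}=\sigma_{M_2}$.

Numerical invariants require a second condition.

**Assumption 2 :** Every $\varphi\in{\rm H}^*(\Gamma;\mathbb C)$ has a representative whose cyclic cocycle extends continuously to $\mathcal B$.

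Virtually nilpotent groups and Gromov-hyperbolic groups have such algebras $\mathcal B$; see [CM] and the references in [LLP].

**Corollary 0.2.** *If Assumptions 1 and 2 hold, the numbers $\langle\sigma_M,\varphi\rangle$ depend only on the oriented homotopy type of $(M,\nu)$.*

The earlier proofs show that an index class is homotopy invariant and then compute its Chern character. In [LLP], the method of Hilsum and Skandalis [HS] is applied to a conic index class. This class is identified with an Atiyah–Patodi–Singer (APS) class and then with a $b$-index class, whose Chern character is found in an enlarged $b$-calculus.

The shortest route that we know of is due to Wahl [W3]. She extends the Hilsum–Skandalis perturbation, in the form given by Piazza and Schick [PS], to manifolds with cylindrical ends. This removes the cones, but a higher APS theorem [LP1], [W1] is still needed to reach (0.1). Leichtnam, Lück and Kreck [LLK] construct a homotopy-invariant symmetric signature algebraically, without treating the expression (0.1).

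Our proof has three steps. Put $X=M_1\sqcup(-M_2)$ and $F=\partial X$.

First, $h$ gives a cochain map $\Sigma$ on the double of $X$ which is skew for the intersection form and has square homotopic to $1$. We add a small multiple of $(-1)^{\deg}(\Sigma+\Sigma^*)$ to $d+d^*$. Completing a square shows that the result is invertible. The bounded version of $h^*$, and the idea of using a small multiple of it to obtain invertibility, come from [HS]. In [HS], [PS] and [W3] the quadratic form, the inner product and the grading must all be deformed. Here they stay fixed, and the perturbation is linear in $\Sigma$.

Second, we show that $\int_XL\wedge\omega$ is the eta invariant of the resulting operator on $F$. The double of $X$ and the product $S^1\times F$ contain the same collar. We couple them by a flat $U(2)$-connection on this collar, and obtain a rectangle of invertible operators. Three sides of the rectangle are gauge transformations and give $\int_XL\wedge\omega$. The fourth gives the eta invariant. Stokes' theorem on the rectangle thus replaces the higher APS theorem. Mixing two copies of a collar by $2\times2$ matrices is familiar from gluing arguments such as Bunke's [Bu]. The computation on the fourth side is the usual suspension formula; compare [BF], [MP].

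Third, we use Assumption 1 to join the operator on $F$ to the one which defines $\widetilde\eta_F$. This step rests on the symmetry between low and high degrees, which underlies [L2], the symmetric spectral sections of [LP2] and the boundary conditions of [W2].

Both parities of $\dim M$ are treated together. From [LLP] we take only the definition of $\sigma_M$. The analytic results that we quote concern closed manifolds, and are already needed to define (0.1) and to see that it is closed.

The paper is organized as follows. Sections 1 and 2 contain conventions, the quoted results and the definition of $\widetilde\eta$. Sections 3, 4 and 5 carry out the three steps. Section 6 combines them.

**Table of Contents:**

0. Introduction
1. Signature operators and heat kernels
2. The higher eta invariant
3. The perturbed signature operator
4. The eta invariant of the perturbed boundary operator
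5. Equality of the two eta invariants
6. Proofs of Theorem 0.1 and Corollary 0.2

## 1. Signature operators and heat kernels

In this section we fix conventions and collect the analysis that we need.

Let $Z$ be a closed oriented Riemannian $n$-manifold with a map to $B\Gamma$. Write $\Omega(Z)$ for the smooth $\mathcal V$-valued forms. A *bounded operator* will mean an adjointable operator on the Hilbert $\Lambda$-module completion which, together with its adjoint, preserves smooth forms. Invertibility always refers to this completion.

After multiplying $p$-forms by suitable powers of $i$, the conventions of [LLP, Section 1] become the usual ones. The duality operator $\tau$ is a self-adjoint involution, equal in each degree to a multiple of the Hodge star, with
$$\tau d\tau=(-1)^{n+1}d^*.$$
The signature operator $D_Z$ is $d+d^*$, graded by $\tau$, if $n$ is even. It is $\tau(d+d^*)$ if $n$ is odd. Put $a'=\tau a^*\tau$. For $a$ of degree zero, $a'$ is the adjoint with respect to the intersection form $\int_Z\phi\wedge\psi^*$.

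Consider a product collar of a boundary $F$, with inward coordinate $x$. Write forms as $\phi_0+dx\wedge\phi_1$. Then
$$d+d^*=c\,\partial_x+\begin{pmatrix}1&0\\0&-1\end{pmatrix}(d_F+d_F^*),\qquad c=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{1.1}$$
If $n$ is even, $F$ is oriented so that $D_F$ is the boundary operator in the sense of APS. This means that
$$\tau=-\begin{pmatrix}0&\tau_F\\ \tau_F&0\end{pmatrix}.\tag{1.2}$$
If $n$ is odd, then $\tau=\pm ic\,\tau_F$. We let $S$ be the eigenbundle of $\tau$ on which $c=-i\tau_F$. On $S$, in terms of $\phi_0$,
$$d+d^*=-i\tau_F\,\partial_x+D_F.\tag{1.3}$$

Let $\nabla$ be the connection of [L1, Proposition 9], which differentiates in the direction of $\mathcal B$. It commutes with functions and with endomorphisms of $\bigwedge T^*Z$. On a collar it is independent of $x$.

We use superconnections as in [Q], [L1], [L2]. In an ungraded situation an operator $Q$ enters a superconnection as $\sigma Q$, where $\sigma$ is an odd variable with $\sigma^2=1$, and ${\rm STR}(a+b\sigma)={\rm TR}\,b$. We usually omit $\sigma$ from the notation. Forms are moved to the left before traces are taken. The operator $\mathcal R$ multiplies $\overline\Omega_{2j}(\mathcal B)$ and $\overline\Omega_{2j-1}(\mathcal B)$ by $(2\pi i)^{-j}$. We work in one form degree at a time, and write $\equiv$ for equality modulo the image of $\mathbf d$.

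Embed $\mathcal V^\infty$ in a trivial bundle by a partition of unity. An operator is *smoothing* if it has a smooth kernel with entries in $\mathcal B$. We quote three results of Lott.

**(A)** The smoothing operators, with a unit adjoined, are closed under the holomorphic functional calculus in the adjointable operators. ([L3, Section 6.1]; see also [PSZ, Section 5.3].)

**(B)** For a Dirac-type operator $D$ twisted by $\mathcal V^\infty$, the kernel of $e^{-(\nabla+sD)^2}$ has the usual local asymptotic expansion as $s\to0$. In particular, it is $O(s^\infty)$ off the diagonal. Suppose that $D=d+d^*$, graded by $\tau$ for even $n$ and restricted to $S$ for odd $n$. Then for $f\in C^\infty(Z)$,
$$\lim_{s\to0}\mathcal R\,{\rm STR}\big(fe^{-(\nabla+sD)^2}\big)=\kappa\int_Zf\,L(TZ)\wedge\omega,\qquad\kappa=\begin{cases}1&n\text{ even},\\(2i\sqrt\pi)^{-1}&n\text{ odd}.\end{cases}\tag{1.4}$$
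([L1, Proposition 12], [L2, Section 4].) As in [LLP], the remaining universal constants are absorbed in $L\wedge\omega$. The signs are those for which (0.1) is closed.

**(C)** The form ${\rm STR}\big(D_Ze^{-(\nabla+sD_Z)^2}\big)$ is integrable near $s=0$. ([L2, Proposition 26].)

Call an operator *admissible* if it is the sum of a smoothing operator and finitely many operators $a\otimes\gamma$. Here $\gamma\in\Gamma$, and $a$ is a matrix of scalar operators bounded on every Sobolev space $H^k$.

**Lemma 1.1.** *Let $Q=D+A$, with $D$ of Dirac type and $A$ self-adjoint and admissible. For $t>0$, the operator $e^{-tQ^2}$ is smoothing and depends smoothly on parameters. If $Q$ is invertible, then $e^{-tQ^2}$ decays exponentially as $t\to\infty$ in every seminorm of the smoothing operators, locally uniformly in parameters.*

*Proof.* Extend $Q$ to the trivial bundle by adding a Dirac operator on the complement of $\mathcal V^\infty$. Then $Q^2=\Delta_0+V$, where $\Delta_0$ is the untwisted Laplacian and $V$ lies in the projective tensor product $\mathcal L(H^{k+1},H^k)\otimes\mathcal B$ for every $k$. The norm of $e^{-t\Delta_0}:H^k\to H^{k+1}$ is $O(t^{-1/2})$ for $t\le 1$. So the Duhamel series converges for each submultiplicative seminorm of $\mathcal B$. It shows that $e^{-tQ^2}$ stays bounded on $H^k$ as $t\to0$ and gains one derivative for $t>0$. By the semigroup law it is smoothing. Duhamel's formula gives smoothness in parameters.

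If $Q$ is invertible, then by (A) the spectral radius of $e^{-Q^2}$ is less than $1$ in each Banach algebra completion of the smoothing operators. Some power therefore has norm less than $1/2$ there, and this persists for nearby parameters. ∎

In each form degree, the superconnection heat operators below are finite sums of iterated integrals with factors $e^{-u_is^2Q^2}$, where $\sum u_i=1$. Hence they are smoothing. They decay rapidly as $s\to\infty$ when $Q$ is invertible. If the exterior derivative of a parameter space is included in a superconnection $\mathbb A$, then ${\rm STR}\,e^{-\mathbb A^2}$ is closed for the total differential, by the usual argument.

## 2. The higher eta invariant

In this section we define the eta form of an invertible perturbation of $D_F$, and recall the perturbation which gives $\widetilde\eta_F$.

Let $E$ be a finitely-generated projective Hermitian $\mathcal B$-module with a connection, graded by $\tau$ if $\dim F$ is even. We view it as a bundle over an extra point, and use the same letter for its extension to $\Lambda$. Consider an invertible operator
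$$B=(D_F\oplus D_E)+A\quad\text{on }\Omega(F)\oplus E,$$
where $A$ is smoothing, and $D_E$ and $A$ are self-adjoint (and odd, in the graded case). Fix a smooth function $\epsilon(s)$ which is $0$ for $s\le1$ and $1$ for $s\ge2$. Put
$$\mathbb B_s=\nabla+s\big((D_F\oplus D_E)+\epsilon(s)A\big),\qquad\eta(B)=\kappa_F\,\mathcal R\int_0^\infty{\rm STR}\big(\partial_s\mathbb B_s\,e^{-\mathbb B_s^2}\big)\,ds.\tag{2.1}$$
Here $\kappa_F=1/\sqrt\pi$ if $\dim F$ is odd, and $\kappa_F=1$ otherwise. The integral converges by (C) and Lemma 1.1. It is additive under direct sums.

**Lemma 2.1.** *(a) Modulo exact forms, $\eta(B)$ is constant along smooth paths of pairs $(D_E,A)$ for which $B$ is invertible. In particular, it depends only on $B$.*

*(b) Let $B$ act on $E$ alone, and let $\rho$ be a parallel involution of $E$. Suppose that $\rho B=-B\rho$ in the ungraded case, or that $\rho B=B\rho$ and $\rho\tau=-\tau\rho$ in the graded case. Then $\eta(B)\equiv0$.*

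*Proof.* (a) Let $u$ be the parameter. Since the Chern character on the $(s,u)$-plane is closed,
$$\partial_u{\rm STR}(\partial_s\mathbb B\,e^{-\mathbb B^2})-\partial_s{\rm STR}(\partial_u\mathbb B\,e^{-\mathbb B^2})$$
is, up to sign, $\mathbf d$ of its $ds\,du$-component. For $s\le1$ we have $\partial_u\mathbb B=s\,\partial_uD_E$, so the terms containing $\partial_u\mathbb B$ involve only $E$ and vanish at $s=0$. They also decay as $s\to\infty$. Now integrate.

(b) Take $D_E=0$. Conjugation by $\rho$ changes the sign of the integrand. ∎

We now recall the definition in [LLP, Sections 2 and 3]. Let $F$ satisfy Assumption 1.

If $\dim F=2m$, then ${\rm H}^m(F;\mathcal V^\infty)$ is a finitely-generated projective module. It is realized by harmonic forms, and over $\Lambda$ it gives all the harmonic $m$-forms. The stable Lagrangian $L$ is a direct summand of ${\rm H}^m(F;\mathcal V^\infty)\oplus G$ equal to its own annihilator. Here $G=\mathcal L\oplus\mathcal L'$ is a hyperbolic module in degree $m$, with zero differential. Its two orthogonal summands are parallel and are interchanged by $\tau$. If $\dim F=2m-1$, put $G=0$.

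The complex $\mathcal E=\Omega(F)\oplus G$ has the subcomplex
$$\mathcal E_+=\begin{cases}\Omega^{<m-1}\oplus{\rm Ker}(d|_{\Omega^{m-1}})&\dim F=2m-1,\\ \Omega^{<m}\oplus d\Omega^{m-1}\oplus L&\dim F=2m.\end{cases}\tag{2.2}$$

One chooses a finitely-generated Hermitian complex $W$, whose differential vanishes on $W^{m-1}$, and a homotopy equivalence $g:W\to\Omega(F;\mathcal V^\infty)$. Let $\widehat W_+$ be $W^{<m}$, together with $L$ in the even case, shifted down by one degree. Let $\widehat W_-$ be the dual complex and put $\widehat W=\widehat W_+\oplus\widehat W_-$. The map $g$ and the inclusion of $L$ give $\widehat g:\widehat W_+\to\mathcal E$, which we extend by zero. On $\mathcal E\oplus\widehat W$ one takes the mapping-cone differential
$$d_C=(d\oplus d_{\widehat W})+\widehat g+(-1)^{\dim F+1}\,\widehat g\,'.$$
Let $B_C$ be obtained from $d_C$ as $D_F$ is obtained from $d$. By definition,
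$$\widetilde\eta_F=\eta(B_C).$$
It changes sign with the orientation of $F$.

Our proof applies to any data with the following three properties, which are built into the definition.

(i) The orthogonal summands $\widehat W_\pm$ are parallel subcomplexes. The operator $\tau$ is parallel and interchanges them.

(ii) The map $\widehat g$ takes values in $\mathcal E_+$. (In the odd case this holds because $g(W^{m-1})$ consists of closed forms.)

(iii) The operator $B_C$ is an invertible smoothing perturbation of $D_F\oplus0$.

## 3. The perturbed signature operator

In this section we construct the invertible operators. In the first lemma, the complex consists of the forms on a closed manifold, possibly with a finitely-generated summand added. Its differential $d$ may differ from the exterior derivative by a bounded operator.

**Lemma 3.1.** *Let $\Sigma$ and $y$ be bounded operators of degrees $0$ and $-1$, with norms at most $C\ge1$, such that*
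$$d\Sigma=\Sigma d,\qquad1-\Sigma^2=dy+yd,\qquad\Sigma'=-\Sigma.\tag{3.1}$$
*Put $R=(-1)^{\deg}\Sigma$. Then for $0<\alpha\le1/(6C^2)$, the operator*
$$Q=d+d^*+\alpha(R+R^*)$$
*is invertible. Moreover $\tau(R+R^*)\tau=(-1)^{n+1}(R+R^*)$, where $n$ is the dimension.*

*Proof.* Put $\delta=d+\alpha R$ and $K=Ry+yR$. Since $R$ anticommutes with $d$,
$$\delta^2=\alpha^2\Sigma^2=\alpha^2(1-\delta y-y\delta)+\alpha^3K.$$
Put $b=\delta-\alpha^2y^*$. On smooth forms,
$$\begin{aligned}Q^2&=\delta^*\delta+\delta\delta^*+\delta^2+(\delta^*)^2\\&=b^*b+bb^*+2\alpha^2+\alpha^3(K+K^*)-\alpha^4(y^*y+yy^*)\\&\ge\alpha^2\,(2-4\alpha C^2-2\alpha^2C^2)\;\ge\;\alpha^2.\end{aligned}$$
The operator $Q$ is a bounded self-adjoint perturbation of a Dirac operator. So it is regular and self-adjoint, with the smooth forms as a core. Hence it is invertible. The last assertion follows from $R'=(-1)^{n+1}R$. ∎

Now let $M_1$, $M_2$ and $h$ be as in the introduction, with $\dim M_i=n$. Put $X=M_1\sqcup(-M_2)$ and $F=\partial X$. Let $Z=X\cup_F\overline X$ be the double. Choose $w>0$ so that all the data are products on $(-3w,3w)\times F\subset Z$, with $x>0$ in $X$. Put
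$$N=(-w,w)\times F,\qquad N_2=(-2w,2w)\times F.$$

Call a smooth self-map of $Z$ *collared* if it has the form ${\rm id}\times f_F$ on $N_2$ and maps each of $X\setminus N_2$ and $\overline X\setminus N_2$ to itself. The map $h$ lifts to an equivariant homotopy equivalence of pairs between the $\Gamma$-covers. Together with a homotopy inverse, it gives a self-map of $(X,F)$. Make this map and the homotopies smooth and of product form on the collar, and double them. We obtain a collared map $j:Z\to Z$ with $j_*[Z]=-[Z]$, and a collared homotopy $j_u$ from the identity to $j^2$. These maps come with compatible lifts to the cover, so they act on $\Omega(Z)$.

Call a bounded operator $a$ of pure degree *product-like* if

- it is diagonal for the decomposition of $Z$ into $X\setminus N$, $N$ and $\overline X\setminus N$, and
- on $N$ it equals ${\rm diag}(a_F,(-1)^{\deg a}a_F)$, for a bounded operator $a_F$ on $F$ which is independent of $x$.

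This class is closed under products and under $a\mapsto a'$.

The next lemma is a variant of the construction in [HS, Section 3], written with de Rham's averaging operator.

**Lemma 3.2.** *There are product-like operators $\Sigma$ and $y$ on $Z$ which satisfy (3.1). The operators $\Sigma$ and $\Sigma_F$ are finite sums of admissible terms $a\otimes\gamma$. The operator $\Sigma_F$ is smoothing and induces $j^*$ on the cohomology of $F$.*

*Proof.* Choose vector fields $V_1,\dots,V_k$ on $Z$ with the following properties.

- On $N$ they are tangent to $F$ and independent of $x$.
- On $N_2$ their span contains $TF$.
- Outside $N_2$ they span $TZ$.

For $b\in\mathbb R^k$, let $\Phi_b$ be the time-one flow of $\sum b_iV_i$, lifted to the cover. If $f$ is collared, then $(b,z)\mapsto\Phi_bf(z)$ is a submersion along $b=0$, because over $N_2$ the image of $df$ contains $\partial_x$. By compactness there is a ball $U$ about $0$ such that
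$$\Phi_bj(z),\qquad\Phi_b\,j\,\Phi_{ub'}\,j(z),\qquad\Phi_bj_u(z),\qquad\Phi_{ub}(z)\tag{3.2}$$
are submersions in $(b,z)\in U\times Z$, for all $u\in[0,1]$ and $b'\in U$. Take a smooth probability density $v$ with compact support in $U$, and put
$$\mathcal S=\int_U\Phi_b^*\,v(b),\qquad T=j^*\mathcal S.$$

A submersion $U\times Z\to Z$ is locally a linear projection. Consider an operator which pulls back by such a map, applies a compactly-supported smooth bundle map and integrates over $U$. By a partition of unity, it is a finite sum of terms $a\otimes\gamma$, with $a$ and $a^*$ bounded on all Sobolev spaces. This applies to $\mathcal S$ and $T$. After integrating in $u$ and $b'$, it also applies to the homotopy operators of the last three families in (3.2). All of these operators are product-like, since the maps (3.2) preserve the three pieces of $Z$ and are products on $N$.

Write $a\sim a_1$ if $a-a_1=dz+zd$ for a product-like $z$ of degree $-1$. The three homotopies give
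$$T^2\sim(j^2)^*\mathcal S\sim\mathcal S\sim1.$$
Since $j_*[Z]=-[Z]$,
$$\int_ZT\phi\wedge(T\psi)^*=-\int_Z\mathcal S\phi\wedge(\mathcal S\psi)^*.$$
So $T'T=-\mathcal S'\mathcal S\sim-1$, and therefore $T'\sim T'T^2\sim-T$. Put $\Sigma=\frac12(T-T')$. Then $\Sigma'=-\Sigma$ and $\Sigma\sim T$. Hence $\Sigma^2\sim1$, which provides $y$.

On $F$, the map $b\mapsto\Phi_b(z)$ is itself a submersion if $U$ is small. So $T_F$ and $\Sigma_F$ are smoothing. Finally $\Sigma_F\sim T_F=j^*\mathcal S_F$ and $\mathcal S_F\sim1$, so $\Sigma_F$ induces $j^*$. ∎

The operators $\Sigma_F$ and $y_F$ satisfy (3.1) on $F$. Fix a small $\alpha>0$, and let $Q_F$ be the invertible operator given by Lemma 3.1. Put
$$B_F=\begin{cases}\tau_FQ_F&\dim F\text{ odd},\\ Q_F&\dim F\text{ even}.\end{cases}\tag{3.3}$$
This is an invertible smoothing perturbation of $D_F$.

## 4. The eta invariant of the perturbed boundary operator

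In this section we compute $\eta(B_F)$. Assumption 1 is not used.

**Proposition 4.1.** $\displaystyle\int_XL(TX)\wedge\omega\equiv\eta(B_F)$.

*Proof.* **Step 1: a rectangle of invertible operators.** Take $\ell>2w$ and put $Y=(\mathbb R/\ell\mathbb Z)\times F$, with the product data. Define $\Sigma$ and $y$ on $Y$ by the formulas that they have on $N$. Then (3.1) holds on the closed manifold $Z\sqcup Y$. On this manifold put $D=d+d^*$ and $A=\alpha(R+R^*)$.

Both $Z$ and $Y$ contain $N$. We regard forms on the two copies as $\mathbb C^2$-valued forms on $N$. Let $P_t$, $t\in[0,1]$, be a smooth path of rank-one orthogonal projections of $\mathbb C^2$, where $P_0$ selects the copy in $Z$ and $P_1$ the copy in $Y$. Let $\chi(x)$ be a smooth function which is $0$ near $-w$ and $1$ near $w$. For $(t,\lambda)$ in $\mathcal P=[0,1]\times[0,2\pi]$, put
$$d_{t,\lambda}=d+i\lambda P_t\,d\chi\wedge.$$

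This operator has square zero. On the two copies of $N$, the operators $\Sigma$ and $y$ act only along $F$, and in the same way. So $\Sigma$ commutes with $P_t\,d\chi\wedge$ and $y$ anticommutes with it. Hence (3.1) holds for $d_{t,\lambda}$, *with the same $\Sigma$ and $y$*. By Lemma 3.1,
$$D+i\lambda\chi'c\,P_t+A$$
is invertible for all $(t,\lambda)\in\mathcal P$. If $n$ is even, this operator is odd for $\tau$. If $n$ is odd, it commutes with $\tau$, and from now on we restrict it to $S$.

**Step 2: Stokes' theorem.** Put
$$\mathcal Q=s\big(D+i\lambda\chi'c\,P_t+\epsilon(s)A\big),\qquad\mathbb A=ds\,\partial_s+\nabla+\mathcal Q.$$
The form ${\rm ch}={\rm STR}\,e^{-(d_{\mathcal P}+\mathbb A)^2}$ on $(0,\infty)\times\mathcal P$ is closed for the total differential. It decays rapidly as $s\to\infty$.

Its part containing $dt\,d\lambda$ is, up to sign,
$$\int_0^1{\rm STR}\big(\partial_\lambda\mathcal Q\;e^{-u\mathbb A^2}\,\partial_t\mathcal Q\;e^{-(1-u)\mathbb A^2}\big)\,du,\tag{4.1}$$
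where $\partial_\lambda\mathcal Q=is\chi'c\,P_t$ and $\partial_t\mathcal Q=is\lambda\chi'c\,\dot P_t$. We claim that (4.1) is $O(s^\infty)$ as $s\to0$.

For $s\le1$ the nonlocal term $A$ is absent, and both derivatives of $\mathcal Q$ have compact support in $N$. By Duhamel's formula and the off-diagonal decay in (B), we may replace $Z\sqcup Y$ by $Y\sqcup Y$ with an error $O(s^\infty)$. On $Y\sqcup Y$ the projection $P_t$ is globally defined and commutes with $\mathbb A$. There (4.1) vanishes, because $P_t\dot P_tP_t=0$. This proves the claim.

For $0<s_0<1$, define a $1$-form $\theta$ on $\mathcal P$ by
$$\theta(\partial_p)=\int_{s_0}^\infty{\rm STR}\big(\partial_p\mathcal Q\;e^{-\mathbb A^2}\big),\qquad p=t,\lambda,$$
where the coefficient of $ds$ is integrated. The integrand is minus the coefficient of $dp$ in ${\rm ch}$. Stokes' theorem on $[s_0,\infty)\times\mathcal P$ gives
$$\int_{\partial\mathcal P}\theta\equiv O(s_0^\infty).\tag{4.2}$$

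**Step 3: three sides are gauge transformations.** Let $\mathbb A_0$ be the value of $\mathbb A$ at $\lambda=0$. Suppose that along a side with parameter $p$ we have $\mathbb A=U_p^{-1}\mathbb A_0U_p$, with $U_p$ independent of $s$. Put $K=(\partial_pU_p)U_p^{-1}$. Then
$${\rm STR}\big(\partial_p\mathcal Q\,e^{-\mathbb A^2}\big)={\rm STR}\big[\mathbb A_0,Ke^{-\mathbb A_0^2}\big]=(ds\,\partial_s+\mathbf d)\,{\rm STR}\big(Ke^{-\mathbb A_0^2}\big),$$
and so
$$\theta(\partial_p)\equiv-{\rm STR}\big(Ke^{-(\nabla+s_0D)^2}\big).\tag{4.3}$$
The limit of the right-hand side as $s_0\to0$ is given by (1.4). Each $U_p$ below commutes with $\nabla$. It also commutes with $A$, since $\Sigma$ is product-like.

- On the side $\lambda=0$ the family is constant, and there is no contribution.
- On the side $\lambda=2\pi$, take $U_t=e^{2\pi i\chi P_t}$ on the two copies of $N$. It is the identity near both ends of $N$, so it extends by the identity. Its determinant is independent of $t$, so the diagonal entries of $K$ sum to zero. Their contributions to (1.4) cancel.
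- On the side $t=0$, extend $\chi$ to $Z$ by $1$ on $X\setminus N$ and by $0$ on $\overline X\setminus N$. Take $U_\lambda=e^{i\lambda\chi}$ on $Z$ and $U_\lambda=1$ on $Y$. Then $K=i\chi$ on $Z$.

The form $L\wedge\omega$ has no top-degree part on the product $N$. So, after applying $\mathcal R$, the limiting contribution of the side $t=0$ is
$$-2\pi i\,\kappa\int_XL(TX)\wedge\omega.\tag{4.4}$$

**Step 4: the side $t=1$.** Here the two manifolds decouple and only $Y$ contributes. We have $\partial_\lambda\mathcal Q=is\chi'c$. By (1.1),
$$\mathbb A=sc\,(\partial_x+i\lambda\chi')+\mathbb B,\qquad\mathbb B=ds\,\partial_s+\mathbb B_s,$$
where
$$\mathbb B_s=\nabla+s\begin{pmatrix}1&0\\0&-1\end{pmatrix}\big(d_F+d_F^*+\epsilon(s)\,\alpha\,(R_F+R_F^*)\big).$$
The superconnection $\mathbb B$ is independent of $x$ and supercommutes with $c$.

For fixed $\lambda$, conjugate by $e^{i\lambda f(x)}$, where $f$ is a periodic function with $f'=\chi'-1/\ell$. This replaces $\chi'$ by $1/\ell$ in $\mathbb A$ and leaves $\partial_\lambda\mathcal Q$ unchanged. Now $\mathbb A$ is translation-invariant, so under the trace we may also replace $\chi'$ by its mean $1/\ell$ in $\partial_\lambda\mathcal Q$.

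On the $k$-th Fourier mode, $\mathbb A=is\xi c+\mathbb B$ with $\xi=(2\pi k+\lambda)/\ell$. Thus
$$\mathbb A^2=s^2\xi^2+\mathbb B^2+i\xi\,ds\,c.$$
The sum over $k$ and the integral over $\lambda$ combine into an integral over $\xi\in\mathbb R$. The last term of $\mathbb A^2$ contributes an odd function of $\xi$. Hence
$$\int_0^{2\pi}{\rm STR}\big(\partial_\lambda\mathcal Q\,e^{-\mathbb A^2}\big)\,d\lambda=\int_{\mathbb R}is\,e^{-s^2\xi^2}d\xi\;\,{\rm STR}\big(c\,e^{-\mathbb B^2}\big)=i\sqrt\pi\;{\rm STR}\big(c\,e^{-\mathbb B^2}\big).$$
Since $c$ is odd, the coefficient of $ds$ is
$$i\sqrt\pi\;{\rm STR}\big(c\,\partial_s\mathbb B_s\,e^{-\mathbb B_s^2}\big).\tag{4.5}$$

We compare this with (2.1) for $B_F$.

If $n$ is even, put $\sigma={\rm diag}(\tau_F,-\tau_F)$. With this odd involution as the Clifford variable, $\mathbb B_s$ is the superconnection in (2.1). By (1.2) we have $\tau c=-\sigma$. So the supertrace in (4.5) is $-2$ times the one in (2.1).

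If $n$ is odd, then on $S$ the superconnection $\mathbb B_s$ is the one in (2.1), as in (1.3). The operator $c$ enters as $-i\sigma\tau_F$. Moving an odd form past it gives a sign, so the supertrace in (4.5) is $i$ times the one in (2.1).

In both cases the factor is $-2\sqrt\pi\,\kappa\,\kappa_F$. So, after applying $\mathcal R$, the limiting contribution of the side $t=1$ is
$$-2\pi i\,\kappa\;\eta(B_F).\tag{4.6}$$

Finally, let $s_0\to0$ in (4.2). The exact terms discarded in (4.2) and (4.3) have the form $\mathbf d\int_{s_0}^\infty\beta(s)\,ds$. By Step 2 and (B), each $\beta$ has an asymptotic expansion in powers of $s$ at $0$. Taking constant terms in the expansions in $s_0$ shows that (4.4) and (4.6) differ by an exact form. ∎

## 5. Equality of the two eta invariants

In this section we use Assumption 1. Give $F=\partial M_1\sqcup(-\partial M_2)$ the direct sum of the data which define the two eta invariants. Thus $\widetilde\eta_F=\widetilde\eta_{\partial M_1}-\widetilde\eta_{\partial M_2}$. When $\dim F$ is even, $L=L_1\oplus L_2$, and $G$ consists of two copies of the stabilizing module with opposite forms.

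With $\mathcal E_+$ as in (2.2), put $\mathcal E_-=\tau\mathcal E_+$. Put $\mathcal E_0=d^*\Omega^m\oplus d\Omega^{m-1}$ if $\dim F=2m-1$, and $\mathcal E_0=0$ otherwise.

**Lemma 5.1.** *There is an orthogonal decomposition $\mathcal E=\mathcal E_+\oplus\mathcal E_0\oplus\mathcal E_-$ into subcomplexes, and $D_F$ is invertible on $\mathcal E_0$. The product of a smoothing operator with any of the three projections is smoothing.*

*Proof.* Let $\Delta$ be the Laplacian on $m$-forms. By Assumption 1.a and the open mapping theorem, there are $C$ and $k$ such that every exact $m$-form $\psi$ has a primitive $\phi$ with $\|\phi\|\le C\|(1+\Delta)^k\psi\|$. Let $f$ be a continuous function on $[0,\infty)$ supported in $[0,\lambda_0]$, where $\lambda_0\le1$. For $\psi$ in the image of $dd^*f(\Delta)$,
$$\|\psi\|^2=\|\langle\phi,d^*\psi\rangle\|\le2^kC\sqrt{\lambda_0}\,\|\psi\|^2.$$
So $dd^*f(\Delta)=0$ if $\lambda_0>0$ is small. It follows that $\Pi=dd^*\max(\Delta,\lambda_0)^{-1}$ is the orthogonal projection onto $d\Omega^{m-1}$, and that $\Delta\ge\lambda_0$ there.

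The projection $\tau\Pi\tau$ has image the coexact forms of the complementary degree. If $\dim F=2m$, the remaining part of $\mathcal E^m$ is ${\rm Ker}\,\Delta\oplus G=L\oplus\tau L$. This proves the first sentence.

The operator $K=\Pi e^{-\Delta}$ has spectrum in $[0,e^{-\lambda_0}]$, and
$$K-K^q=\int_1^qdd^*e^{-t\Delta}\,dt$$
is smoothing. For a large integer $q$, the function $z-z^q$ is injective on a disc about $0$ which contains this spectrum. By (A), $K$ is smoothing. Since
$$\Pi=K+\int_0^1e^{-t\Delta}dd^*\,dt,$$
multiplication by $\Pi$ preserves the smoothing operators.

Finally, let $l_1,\dots,l_p$ generate $L$ over $\mathcal B$. The positive smoothing operator $\sum\langle\,\cdot\,,l_i\rangle l_i$ has closed range $L$, so $0$ is isolated in its spectrum. By (A), the projection onto $L$ is smoothing. ∎

Let $\mu$ be $1$, $0$, $-1$ on $\mathcal E_+$, $\mathcal E_0$, $\mathcal E_-$, and let it be $\pm1$ on $\widehat W_\pm$. It anticommutes with $\tau$ and commutes with $d$. By (i) and (ii), it also commutes with $d_C$.

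**Proposition 5.2.** *If $\alpha$ is small enough, then $\eta(B_F)\equiv\widetilde\eta_F$.*

*Proof.* **Step 1: making $\Sigma_F$ commute with $\mu$.** Extend $\Sigma_F$ to $\mathcal E$ by interchanging the two copies in $G$, and extend $y_F$ by zero. Call the extensions $\Sigma$ and $y$. They satisfy (3.1).

Both operators preserve the filtration
$$\mathcal E_+\subset\mathcal E_+\oplus\mathcal E_0\subset\mathcal E.$$
For $y$, this holds because it lowers the degree. For $\Sigma$, it holds because $\Sigma$ preserves degrees, closed forms and exact forms and, when $\dim F$ is even, preserves $L$ in cohomology. The last point is where we use $(\partial h)^*L_1=L_2$.

Consequently
$$\Sigma_r=r^\mu\,\Sigma\,r^{-\mu},\qquad y_r=r^\mu\,y\,r^{-\mu}$$
are polynomials in $r$. The operator $r^\mu$ commutes with $d$, and $(r^\mu)'=r^{-\mu}$. So $\Sigma_r$ and $y_r$ satisfy (3.1) for all $r\in[0,1]$, with uniformly bounded norms. By Lemma 5.1, $\Sigma_r$ is smoothing.

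For small $\alpha$, Lemma 3.1 and the rule (3.3) now give a smooth path $B(r)$ of invertible smoothing perturbations of $D_F\oplus0$. The operator $\Sigma_0$ commutes with $\mu$. At the other end, $B(1)=B_F\oplus B_G$ for an operator $B_G$ on $G$. Lemma 2.1(b) applies to $B_G$, with $\rho=1$ on the two copies of $\mathcal L$ and $\rho=-1$ on the two copies of $\mathcal L'$. Hence
$$\eta(B_F)\equiv\eta(B(1))\equiv\eta(B(0)).\tag{5.1}$$

**Step 2: joining $B(0)$ to $B_C$.** Put $J=\mu$ if $\dim F$ is odd, and $J=i\mu\tau$ if $\dim F$ is even. Then $J$ is self-adjoint, $J^2=\mu^2$ and $J\tau=-\tau J$. The operators $B(0)$ and $B_C$ are built from $d+\alpha(-1)^{\deg}\Sigma_0$ and $d_C$, which commute with $\mu$. So both anticommute with $J$, and the same is true of
$$H_u=(1-u)\,(B(0)\oplus0)+u\,B_C,\qquad u\in[0,1],$$
acting on $\mathcal E\oplus\widehat W$.

For $v\in[0,1]$ put
$$H_{u,v}=H_u+vJe^{-H_u^2}.$$
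By Lemmas 1.1 and 5.1, this is a smooth family of smoothing perturbations of $D_F\oplus0$. It is self-adjoint, and odd in the graded case. Its square is
$$H_{u,v}^2=H_u^2+v^2\mu^2e^{-2H_u^2}.$$

For $v>0$ this is bounded below by a positive constant on the orthogonal complement of $\mathcal E_0$, where $\mu^2=1$. On $\mathcal E_0$ we have $B_C=D_F$. So there $H_u=D_F+O(\alpha)$, which is invertible for small $\alpha$. Thus $H_{u,v}$ is invertible whenever $v>0$. Also $H_{1,0}=B_C$ is invertible by (iii). Following the path $v=1-u$, we get
$$\widetilde\eta_F\equiv\eta(H_{0,1})=\eta\big(B(0)+Je^{-B(0)^2}\big)+\eta\big(J|_{\widehat W}\big).$$

The path $B(0)+vJe^{-B(0)^2}$, $v\in[0,1]$, consists of invertible operators. So the first term is $\eta(B(0))$, modulo exact forms. The second term vanishes by (i) and Lemma 2.1(b): take $\rho=\tau$ if $\dim F$ is odd, and $\rho=J$ if it is even. Together with (5.1), this proves the proposition. ∎

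## 6. Proofs of Theorem 0.1 and Corollary 0.2

**Proof of Theorem 0.1 :** Choose $\alpha$ small enough for Sections 3–5. By Propositions 4.1 and 5.2,
$$\int_{M_1}L(TM_1)\wedge\omega-\int_{M_2}L(TM_2)\wedge\omega\;\equiv\;\eta(B_F)\;\equiv\;\widetilde\eta_{\partial M_1}-\widetilde\eta_{\partial M_2}.$$
Thus the forms representing $\sigma_{M_1}$ and $\sigma_{M_2}$ differ by an exact form. ∎

**Proof of Corollary 0.2 :** Pair the equality $\sigma_{M_1}=\sigma_{M_2}$ with the extended cyclic cocycle. ∎
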